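\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\operatorname*{\mathbb{E}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PoR}{\mathsf{PoR}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Square-Root Price of Simple Restrictions of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

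\begin{document}
\maketitle

\begin{abstract}
A matroid has the \emph{$\alpha$-partition property} if it can be replaced by a random partition matroid, all of whose independent sets are feasible, at a loss of a factor $\alpha$ for every weight function. This property reduces selection under a matroid constraint to the selection of single items. Abdolazimi, Karlin, Klein and Oveis Gharan showed that $\alpha$ cannot always be a constant, using matroids on which the loss is at most logarithmic in the number $n$ of elements. We determine the worst-case loss up to a factor $O(\sqrt{\log n})$, both for partition matroids and for every succinct class of constraints that contains them.
\begin{itemize}
\item[-] Some $n$-element matroids require $\alpha=\Omega(\sqrt{n/\log n})$, and $\alpha=3\sqrt n$ always suffices. The trivial bound $\alpha\le r$ for rank $r$ is tight up to a constant already on $r^{2+\epsilon}$ elements.
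\item[-] Richer constraints do not improve the exponent. For any class of at most $2^B$ constraints, with $B\ge n$, some matroid forces a loss of $\Omega(\sqrt{n/\log B})$. This covers all representable matroids, intersections of polynomially many of them, and constraints checked by polynomial-size Boolean circuits.
\end{itemize}
The hard matroids come from planting small random dependent sets in a uniform matroid, which changes its rank function by a factor of at most two. We also give explicit binary matroids that require $\alpha=\Omega(n^{1/4}/\log n)$.
\end{abstract}

\section{Introduction}

Many problems in online selection and mechanism design are well understood when a single item is to be chosen, and much harder when the chosen set must be independent in a matroid. Consider a seller who may serve any feasible set of customers, and who has to fix the rules of the sale before learning their values. A convenient approach is to divide some of the customers into groups, in such a way that serving one customer from each group is always feasible, and then to hold a separate single-item sale in every group.

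Babaioff, Dinitz, Gupta, Immorlica and Talwar~\cite{BDGIT} formalized this approach for the matroid secretary problem~\cite{BIK}. A matroid has the \emph{$\alpha$-partition property} if there is a random grouping of this kind that keeps, in expectation, a $1/\alpha$ fraction of the optimum for every weight function. Graphic, cographic and laminar matroids have the property with constant $\alpha$~\cite{KP,Soto,JSZ}, and it was asked whether all matroids do (see~\cite{Dinitz}).

Abdolazimi, Karlin, Klein and Oveis Gharan~\cite{AKKO} answered in the negative: the complete binary matroid of rank $r$ requires $\alpha=\Omega(r^{1/4})$. Dughmi, Kalayci and Patel~\cite{DKP} strengthened this to a bound nearly linear in the rank. Both results concern full vector spaces, whose number of elements $n$ is exponential in $r$. Since $\alpha\le r$ always holds, these matroids lose only a factor $O(\log n)$. The results thus leave open how costly the reduction is in the worst case. They also leave open whether partition matroids are simply too crude a target: a binary matroid, after all, has a short exact description.

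In this paper, we answer both questions. The worst-case loss is $\sqrt n$ up to a factor $O(\sqrt{\log n})$, and it stays this large if partition matroids are replaced by any class of constraints with descriptions of a given polynomial length.

\subsection{Demonstrative Examples}
\label{sec:examples}

This section describes the construction informally. The proofs do not depend on it.

\paragraph{A uniform matroid is easy to partition.}
Suppose that a set is feasible when it has at most $r$ elements. Assign each element to one of $r$ groups, uniformly and independently. Each of the $r$ heaviest elements is the heaviest in its group with probability at least $(1-1/r)^{r-1}\ge 1/e$. Hence $\alpha=e$ suffices.

\paragraph{Planted dependent sets destroy the partition.}
Now declare some random sets of a small size $g$ to be infeasible. A grouping is ruled out as soon as one planted set has its elements in $g$ different groups. We plant sparsely enough that every set $Y$ of size $O(r)$ contains at most $|Y|/2$ planted sets. Under this condition the planted sets can be made dependent in a matroid that is still almost uniform. Yet for $g=\Theta(\log n)$, the planted sets are numerous enough to rule out every grouping that allows more than $(O(r/g))^g$ sets of size $g$. This is roughly the number of such sets allowed by a list of $O(r)$ fixed elements.

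\paragraph{Subsampling reveals the loss.}
Give weight one to a random subset $S$ of about $2r$ elements, and weight zero to the others. The matroid can select $\Omega(r)$ elements of $S$. A list of $O(r)$ fixed elements catches only $O(r^2/n)$ of them on average. A moment calculation shows that a constraint with equally few sets of size $g$ can do little better: it catches $O(g+r^2/n)$. Taking $r\approx\sqrt{ng}$ gives a loss of order $r/g\approx\sqrt{n/\log n}$. The only fact about partitions that this argument uses is that there are few of them.

\subsection{Our Results}

For a class $\cC$ of downward-closed constraints and a matroid $M$, the \emph{Price of Restriction} $\PoR(\cC,M)$ is the smallest loss achievable by a distribution over those members of $\cC$ that allow only independent sets of $M$ (Definition~\ref{def:price}). For the class $\Part$ of partition constraints, it is the best $\alpha$ in the $\alpha$-partition property. Table~\ref{table:results} lists our bounds.

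\begin{table}[htbp]
\renewcommand{\arraystretch}{1.6}
\centering
\footnotesize
\begin{tabular}{|l|l|lr|lr|}
\hline
Class $\cC$ & Matroids & \multicolumn{2}{c|}{Lower bound} & \multicolumn{2}{c|}{Upper bound}\\
\hline
$\Part$ & all & $\Omega(\sqrt{n/\log n})$ & Thm~\ref{thm:main} & $3\sqrt n$ & Thm~\ref{thm:upper}\\
\hline
$|\cC|\le 2^B$ & all & $\Omega(\sqrt{n/\log B})$ & Thm~\ref{thm:main} & $O(\sqrt{n\log n/\log B})^\dagger$ & Thm~\ref{thm:upper}\\
\hline
$|\cC|\le 2^{n^a}$ & rank $r$, $n=\lceil r^{2+\epsilon}\rceil$ & $\Omega(\epsilon r/a)$ & Thm~\ref{thm:rank} & $r^\ddagger$ & Thm~\ref{thm:upper}\\
\hline
$\Part$ & binary & $\Omega(n^{1/4}/\log n)$ & Thm~\ref{thm:linear} & $3\sqrt n$ & Thm~\ref{thm:upper}\\
\hline
\end{tabular}
\caption{\footnotesize The worst case of $\PoR(\cC,M)$ over $n$-element matroids. The lower bounds in the second and third rows hold for every class of the stated size. $^\dagger$For a suitable class. $^\ddagger$For every class containing $\Part$.}
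\label{table:results}
\end{table}

\paragraph{Results for the partition property.}
The optimal exponent of $n$ is $1/2$. The upper bound uses only two kinds of partitions: a single group, or one group for each element of an independent set. Our main contribution is the lower bound, which shows that in the worst case all other partitions together gain at most a factor $O(\sqrt{\log n})$. It persists when the partition may be chosen after inspecting and discarding any number of elements, as a secretary algorithm would do (Corollary~\ref{cor:sample}).

\paragraph{Results for general succinct constraints.}
The lower bound depends on the class only through the double logarithm of its size. In particular, no reduction of this kind from general matroids to representable matroids loses less than $\Omega(\sqrt{n/\log n})$, and a loss of $n^{1/2-\epsilon}$ requires descriptions of length $2^{\Omega(n^{2\epsilon})}$. Likewise, a polynomial-size summary of a matroid from which one can \emph{produce} a heavy independent set must lose $\Omega(\sqrt{n/\log n})$ (Corollary~\ref{cor:sketch}). This happens on matroids for which \emph{estimating} the optimum within a factor two requires knowing only the rank.

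\subsection{Related Works}

\paragraph{Reductions to partition matroids.}
The closest results are the lower bounds of~\cite{AKKO,DKP} discussed above. B\'erczi, Schwarcz and Yamaguchi~\cite{BSY} study deterministic reductions that keep every element and approximately preserve the coloring number. Their conjecture that a factor two suffices was refuted in~\cite{AKKO,LMP}. A reduction in our setting may be randomized and may discard most elements. Bahrani, Beyhaghi, Singla and Weinberg~\cite{BBSW} give other barriers for simple matroid secretary algorithms.

\paragraph{Sketching rank functions.}
Goemans, Harvey, Iwata and Mirrokni~\cite{GHIM} approximate every matroid rank function within $O(\sqrt n)$, and they show that this is nearly optimal with polynomially many queries. Our lower bound places no limit on queries or running time. In that unrestricted setting, Balcan and Harvey~\cite{BH} construct matroids whose rank functions have no polynomial-size approximation better than $\tilde\Omega(n^{1/3})$. Polynomially many partitions sampled from an $\alpha$-partition distribution approximate the rank function within $O(\alpha)$, so their result implies $\alpha=\tilde\Omega(n^{1/3})$. This is the strongest dependence on $n$ that we know how to extract from earlier work. Our bound is of a different nature, since our rank functions are easy to approximate.

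\paragraph{Matroids from sparse set systems.}
Our rank function is built from the quantity ``number of points minus number of relations'', which is Hrushovski's predimension~\cite{Hru}. The idea of truncating the rank, so that sparsity is needed only on small sets, comes from Balcan and Harvey~\cite{BH}. Lemma~\ref{lem:matroid} is a variant of these constructions, and we include its short proof. Choosing a random member of a cover by independent sets, as in our upper bound, was used by Soto~\cite{Soto} for low-density matroids.

\section{Model and Preliminaries}

\subsection{Basics of Matroids}
Throughout, $E$ is a ground set with $n\ge2$ elements, and logarithms are to base two. A function $\rk:2^E\to\mathbb Z$ is the rank function of a matroid if and only if it satisfies the following for all $X,X'\subseteq E$:
\begin{enumerate}
\item[(R1)] $0\le\rk(X)\le|X|$;
\item[(R2)] $\rk(X)\le\rk(X')$ whenever $X\subseteq X'$;
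\item[(R3)] $\rk(X)+\rk(X')\ge\rk(X\cup X')+\rk(X\cap X')$.
\end{enumerate}
The matroid is $M=(E,\cI)$, where $\cI=\{I:\rk(I)=|I|\}$ is the family of independent sets. Its rank is $\rk(E)$, which we assume is positive. An element of rank zero is a \emph{loop}. We use one classical theorem.

\begin{theorem}[Edmonds~\cite{Edm}]
\label{thm:edmonds}
Let $k$ be a positive integer. A set $U\subseteq E$ can be partitioned into $k$ independent sets, some possibly empty, if and only if $|A|\le k\cdot\rk(A)$ for all $A\subseteq U$.
\end{theorem}

\subsection{Constraints and Restrictions}
A \emph{constraint} is a nonempty family $\cF\subseteq2^E$ that is closed under taking subsets. It is \emph{feasible for $M$} if $\cF\subseteq\cI$, and \emph{restricting} $M$ means replacing $\cI$ by such a family. For weights $w\in\mathbb R_{\ge0}^E$, write
\[
\OPT(\cF,w)=\max_{I\in\cF}w(I),\qquad\text{where } w(I)=\sum_{x\in I}w_x.
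\]
Let $N_g(\cF)$ be the number of members of $\cF$ that have exactly $g$ elements.

A \emph{partition constraint} is given by disjoint sets $P_1,\dots,P_m\subseteq E$, called parts, which need not cover $E$. It consists of the subsets of $P_1\cup\dots\cup P_m$ that have at most one element in each part. We denote the class of all partition constraints on $E$ by $\Part$.

\subsection{The Price of Restriction}

\begin{definition}[Price of Restriction]
\label{def:price}
Let $\cC$ be a class of constraints on $E$ and let $M=(E,\cI)$ be a matroid. Then $\PoR(\cC,M)$ is the infimum of all $\alpha>0$ for which there is a distribution $\cD$, supported on members of $\cC$ that are feasible for $M$, such that
\[
\E_{\cF\sim\cD}[\OPT(\cF,w)]\ge\frac1\alpha\,\OPT(\cI,w)\qquad\text{for all }w\in\mathbb R_{\ge0}^E.
\]
If there is no such $\alpha$, the price is infinite.
\end{definition}

The distribution may depend on $M$ in an arbitrary way. Feasibility implies that $\PoR(\cC,M)\ge1$.

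\paragraph{Sizes of natural classes.}
Each of the following classes has at most $2^B$ members for some $B$ polynomial in $n$.
\begin{itemize}
\item \textbf{Partition constraints.} Labeling each element with its part, or with ``none'', shows that $|\Part|\le(n+1)^n\le2^{n^2}$.
\item \textbf{Representable matroids.} Nelson~\cite{Nel} proved that for $n\ge12$, at most $2^{n^3/4}$ matroids on $E$ are representable over some field. They include all laminar, graphic and transversal matroids and all gammoids.
\item \textbf{Intersections.} For $n\ge12$, there are consequently at most $2^{mn^3/4}$ intersections of $m$ representable matroids. Here $m$ may be any fixed polynomial in $n$.
\item \textbf{Boolean circuits.} At most $2^{O(s\log s)}$ constraints have a membership test with $s\ge n$ gates of fan-in two. Here $s$ may be any fixed polynomial in $n$.
\end{itemize}

\section{Simple Restrictions via Truncation and Sampling}
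\label{sec:upper}

Two constraints are feasible for every matroid. The \emph{truncation} $\cI_{\le t}=\{I\in\cI:|I|\le t\}$ works well when the rank is small. The power set $2^I$ of a randomly chosen independent set $I$ works well when few independent sets cover $E$. The next lemma splits an arbitrary matroid into one piece of each kind.

\begin{lemma}[Truncation and sampling]
\label{lem:upper}
Let $M=(E,\cI)$ be a matroid and $t\in\{1,\dots,n\}$. There are disjoint independent sets $I_1,\dots,I_k$, with $k=\lceil\sqrt{n/t}\rceil$, and a distribution $\cD$ on $\{\cI_{\le t},2^{I_1},\dots,2^{I_k}\}$ such that
\[
\E_{\cF\sim\cD}[\OPT(\cF,w)]\ge\frac{\OPT(\cI,w)}{3\sqrt{n/t}}\qquad\text{for all }w\in\mathbb R_{\ge0}^E.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt{n/t}\ge1$, so that $k=\lceil\lambda\rceil\le2\lambda$. Choose $F\subseteq E$ to maximize $|F|-k\cdot\rk(F)$. Comparing $F$ with the empty set gives $\rk(F)\le n/k\le\lambda t$. For $A\subseteq E\setminus F$, comparing $F$ with $F\cup A$ gives
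\[
|A|\le k\bigl(\rk(F\cup A)-\rk(F)\bigr)\le k\cdot\rk(A).
\]
By Theorem~\ref{thm:edmonds}, we can partition $E\setminus F$ into independent sets $I_1,\dots,I_k$. Let $\cD$ choose $\cI_{\le t}$ with probability $\lambda/(\lambda+k)$ and each $2^{I_j}$ with probability $1/(\lambda+k)$.

Fix $w$ and an optimal independent set $O$. The set $O\cap F$ has at most $\lambda t$ elements. Its $t$ heaviest elements, or all of them if there are fewer, therefore have weight at least $w(O\cap F)/\lambda$. It follows that
\[
\E_{\cF\sim\cD}[\OPT(\cF,w)]\ge\frac{w(O\cap F)+w(E\setminus F)}{\lambda+k}\ge\frac{w(O)}{3\lambda}.\qedhere
\]
\end{proof}

\begin{theorem}[Upper bounds]
\label{thm:upper}
Every $n$-element matroid $M$ of rank $r$ satisfies $\PoR(\Part,M)\le\min\{r,3\sqrt n\}$. Moreover, for $2(n+1)\le B\le2^n$, there is a class $\cC$ of at most $2^B$ constraints such that $\PoR(\cC,M)=O(\sqrt{n\log n/\log B})$ for every matroid $M$ on $E$.
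\end{theorem}

\begin{proof}
The constraint $\cI_{\le1}$ is a partition constraint whose only part is the set of non-loops. On its own it loses a factor of at most $r$. The constraint $2^I$ is a partition constraint with singleton parts. So Lemma~\ref{lem:upper} with $t=1$ gives the bound $3\sqrt n$.

For the second claim, let $t$ be the largest integer with $2(n+1)^t\le B$. Then $1\le t\le n$ and $t=\Omega(\log B/\log n)$. Let $\cC$ consist of all power sets and all constraints whose members have at most $t$ elements. Then $|\cC|\le2^n+2^{(n+1)^t}\le2^B$, and Lemma~\ref{lem:upper} applies.
\end{proof}

\section{Lower Bounds on the Price of Restriction}
\label{sec:lower}

We first describe the matroids used in Sections~\ref{sec:general} and~\ref{sec:consequences}. The explicit representable instances appear in Section~\ref{sec:linear}.

\begin{example}[A uniform matroid with planted dependent sets]
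\label{ex:planted}
Let $g$ and $r$ be integers with $1\le g\le r\le n/2$, and let $\cH$ be a family of $g$-element subsets of $E$. For $Y\subseteq E$, let $h(Y)$ be the number of members of $\cH$ contained in $Y$. Call $\cH$ \emph{locally sparse} if
\begin{equation}
h(Y)\le|Y|/2\qquad\text{whenever }|Y|\le4r.
\label{eq:sparse}
\end{equation}
For a locally sparse $\cH$, put $\delta(Y)=|Y|-h(Y)$ and define
\[
\rk_\cH(X)=\min\Bigl(\{r\}\cup\{\delta(Y):X\subseteq Y\subseteq E,\ |Y|\le2r\}\Bigr).
\]
\end{example}

Condition~\eqref{eq:sparse} says nothing about sets with more than $4r$ elements. This is what allows $\cH$ to have far more than $n$ members.

\begin{lemma}
\label{lem:matroid}
In Example~\ref{ex:planted}, $\rk_\cH$ is the rank function of a matroid $M_\cH$ of rank $r$. It has two properties:
\begin{itemize}
\item[(1)] every member of $\cH$ is dependent;
\item[(2)] $\min\{r,|X|/2\}\le\rk_\cH(X)\le\min\{r,|X|\}$ for all $X\subseteq E$.
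\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:sparse}, we have $\delta(Y)\ge|Y|/2$ whenever $|Y|\le4r$. This gives the lower bound in~(2). For the upper bound, take $Y=X$ if $|X|\le2r$, and note that $\rk_\cH(X)=r$ otherwise. Property~(2) implies (R1), and it gives $\rk_\cH(E)=r$ because $n\ge2r$. For $A\in\cH$ we have $\rk_\cH(A)\le\delta(A)=g-1$, which is~(1). Enlarging $X$ only removes choices of $Y$, so (R2) holds.

It remains to verify (R3). If $\rk_\cH(X)=r$, then $\rk_\cH(X\cup X')\le\rk_\cH(X)$ and $\rk_\cH(X\cap X')\le\rk_\cH(X')$, and we are done. The case $\rk_\cH(X')=r$ is symmetric. Otherwise there are $Y\supseteq X$ and $Y'\supseteq X'$, each with at most $2r$ elements, such that $\rk_\cH(X)=\delta(Y)$ and $\rk_\cH(X')=\delta(Y')$. Each member of $\cH$ is counted in $h(Y\cup Y')+h(Y\cap Y')$ at least as often as in $h(Y)+h(Y')$. Hence
\[
\rk_\cH(X)+\rk_\cH(X')=\delta(Y)+\delta(Y')\ge\delta(Y\cup Y')+\delta(Y\cap Y').
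\]
By definition, $\delta(Y\cap Y')\ge\rk_\cH(X\cap X')$. For the union there are two cases:
\begin{itemize}
\item If $|Y\cup Y'|\le2r$, then $\delta(Y\cup Y')\ge\rk_\cH(X\cup X')$ by definition.
\item If $2r<|Y\cup Y'|\le4r$, then \eqref{eq:sparse} gives $\delta(Y\cup Y')>r\ge\rk_\cH(X\cup X')$.
\end{itemize}
In both cases (R3) follows.
\end{proof}

\subsection{Lower Bounds for Arbitrary Classes}
\label{sec:general}

The first step is to choose $\cH$ so that every member of $\cC$ that remains feasible has few sets of size $g$.

\begin{lemma}[Planting]
\label{lem:plant}
Let $\cC$ be a class of at most $2^B$ constraints on $E$, where $B\ge n$. Let $g,r$ be integers with $1\le g\le r\le n/2$, and let $K>1$ satisfy $K^g\ge16B^2$. There is a locally sparse family $\cH$ such that every $\cF\in\cC$ that is feasible for $M_\cH$ satisfies
\[
N_g(\cF)\le\Bigl(\frac{4eK^2r}{g}\Bigr)^g.
\]
\end{lemma}

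\begin{proof}
Put each $g$-element subset of $E$ into $\cH$ independently with probability
\[
p=\Bigl(\frac{g}{4eKr}\Bigr)^g\le1.
\]

\emph{Local sparsity.} Fix $Y$ with $|Y|=s$, where $1\le s\le4r$. The mean of $h(Y)$ is
\[
\mu=p\binom sg\le p\Bigl(\frac{4er}{g}\Bigr)^g=K^{-g}\le\frac1{16n^2}.
\]
Let $j=\lfloor s/2\rfloor+1$. A union bound over the choices of $j$ distinct $g$-element subsets of $Y$ gives
\[
\Pr[h(Y)>s/2]=\Pr[h(Y)\ge j]\le\mu^j\le(16n^2)^{-s/2}=(4n)^{-s}.
\]
There are at most $n^s$ sets of size $s$. So \eqref{eq:sparse} fails with probability at most $\sum_{s\ge1}4^{-s}=1/3$.

\emph{Large constraints contain a planted set.} If $N_g(\cF)\ge(B+1)/p$, then
\[
\Pr[\cF\cap\cH=\emptyset]=(1-p)^{N_g(\cF)}\le e^{-(B+1)}.
\]
The probability that this happens for some such $\cF\in\cC$ is at most $2^Be^{-(B+1)}\le1/e$.

Since $1/3+1/e<1$, we can fix a locally sparse $\cH$ that meets every $\cF\in\cC$ with $N_g(\cF)\ge(B+1)/p$. By property~(1) of Lemma~\ref{lem:matroid}, none of these constraints is feasible for $M_\cH$. As $B+1\le16B^2\le K^g$, every feasible $\cF\in\cC$ satisfies
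\[
N_g(\cF)<\frac{B+1}{p}\le\frac{K^g}{p}=\Bigl(\frac{4eK^2r}{g}\Bigr)^g.\qedhere
\]
\end{proof}

The second step shows that a constraint with few sets of size $g$ can select little from a random subset. We write $\one_S$ for the indicator vector of $S$.

\begin{lemma}[Subsampling]
\label{lem:subsample}
Let $S$ contain each element of $E$ independently with probability $\gamma$. For every constraint $\cF$ and every integer $g\ge1$,
\[
\E_S[\OPT(\cF,\one_S)]\le g+g\gamma\cdot N_g(\cF)^{1/g}.
\]
\end{lemma}

\begin{proof}
Let $Z=\OPT(\cF,\one_S)$, and let $T$ be the number of $g$-element members of $\cF$ contained in $S$. Then $\E[T]=\gamma^gN_g(\cF)$. Since $\cF$ is closed under subsets, $T\ge\binom Zg$, and this is at least $(Z/g)^g$ when $Z\ge g$. When $Z<g$ we have $(Z/g)^g<1$. Thus $(Z/g)^g\le1+T$ always. By Jensen's inequality,
\[
\Bigl(\frac{\E[Z]}{g}\Bigr)^g\le1+\gamma^gN_g(\cF)\le\bigl(1+\gamma N_g(\cF)^{1/g}\bigr)^g.
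\]
Taking $g$-th roots proves the lemma.
\end{proof}

Together, the two lemmas give a bound for all admissible parameters.

\begin{lemma}
\label{lem:tradeoff}
Let $\cC,B,g,r,K$ and $\cH$ be as in Lemma~\ref{lem:plant}, and let $S$ contain each element independently with probability $2r/n$. Then
\begin{equation}
\E_S[\rk_\cH(S)]\ge\frac r2
\qquad\text{and}\qquad
\E_S[\OPT(\cF,\one_S)]\le g+\frac{22K^2r^2}{n}
\label{eq:gap}
\end{equation}
for every $\cF\in\cC$ that is feasible for $M_\cH$. Consequently,
\[
\PoR(\cC,M_\cH)\ge\frac{r}{2g+44K^2r^2/n}.
\]
\end{lemma}

\begin{proof}
The size $|S|$ has mean $2r$ and variance at most $2r$. Therefore
\[
\E\bigl[\max\{0,2r-|S|\}\bigr]=\tfrac12\,\E\bigl[\,\bigl||S|-2r\bigr|\,\bigr]\le\tfrac12\sqrt{2r}.
\]
By property~(2) of Lemma~\ref{lem:matroid},
\[
\E[\rk_\cH(S)]\ge\E\bigl[\min\{r,|S|/2\}\bigr]\ge r-\tfrac14\sqrt{2r}\ge r/2.
\]
For a feasible $\cF\in\cC$, Lemmas~\ref{lem:plant} and~\ref{lem:subsample} give
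\[
\E[\OPT(\cF,\one_S)]\le g+g\cdot\frac{2r}{n}\cdot\frac{4eK^2r}{g}\le g+\frac{22K^2r^2}{n},
\]
since $8e<22$. This proves~\eqref{eq:gap}.

Now suppose that $\cD$ achieves the factor $\alpha$ in Definition~\ref{def:price}. The optimum of $M_\cH$ for the weights $\one_S$ is $\rk_\cH(S)$. Applying the guarantee to these weights and averaging over $S$, we obtain
\[
\frac{r}{2\alpha}\le\E_{\cF\sim\cD}\,\E_S[\OPT(\cF,\one_S)]\le g+\frac{22K^2r^2}{n}.\qedhere
\]
\end{proof}

Our main theorem follows by balancing the two terms in the denominator.

\begin{theorem}[Dependence on the number of elements]
\label{thm:main}
For every $B\ge n$ and every class $\cC$ of at most $2^B$ constraints on $E$, there is a matroid $M$ on $E$ with
\[
\PoR(\cC,M)\ge\frac1{212}\sqrt{\frac{n}{\log B}}.
\]
In particular, some $n$-element matroid has $\PoR(\Part,M)=\Omega(\sqrt{n/\log n})$.
\end{theorem}

\begin{proof}
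Set
\[
K=2,\qquad g=\lceil2\log B\rceil+4,\qquad r=\bigl\lfloor\sqrt{ng}/10\bigr\rfloor.
\]
Then $K^g\ge16B^2$, and $g\le7\log B$ because $\log B\ge1$. Since $80\sqrt7<212$, it suffices to find a matroid whose price is at least $\sqrt{n/g}/80$.
\begin{itemize}
\item If $r<g$, then $\sqrt{n/g}<10$. The required bound is less than one, so any matroid will do.
\item If $r\ge g$, then $r\le\sqrt{nr}/10$, so $r\le n/100$ and Lemma~\ref{lem:tradeoff} applies. We have $44K^2r^2/n\le1.76\,g$, and $r\ge\sqrt{ng}/20$ because $r\ge1$. Hence
\[
\PoR(\cC,M_\cH)\ge\frac{r}{4g}\ge\frac1{80}\sqrt{\frac ng}.
\]
\end{itemize}
For $\cC=\Part$, take $B=n^2$.
\end{proof}

By Theorem~\ref{thm:upper}, partition constraints can lose a factor $\Omega(r)$ only if $n=\Omega(r^2)$. Slightly more elements suffice, because $g$ can then be taken to be a constant. We check the parameters in Appendix~\ref{app:rank}.

\begin{theorem}[Dependence on the rank]
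\label{thm:rank}
Let $a\ge1$ and $\epsilon\in(0,1]$. Let $r\ge2$ be an integer and $n=\lceil r^{2+\epsilon}\rceil$. For every class $\cC$ of at most $2^{n^a}$ constraints on $E$, there is a matroid $M$ of rank $r$ on $E$ with $\PoR(\cC,M)\ge\epsilon r/(86a)$.
\end{theorem}

\subsection{Consequences for Online Selection and Sketching}
\label{sec:consequences}

Secretary algorithms usually observe a sample of the weights before they commit to anything. We say that an algorithm \emph{samples and then restricts to $\cC$} if it has the following form. Knowing $M$, it inspects the weights of some elements, chosen adaptively and possibly at random, and discards those elements. It then commits to a constraint $\cF\in\cC$ that is feasible for $M$. Finally, it selects a member of $\cF$ that consists of uninspected elements. In this last step we allow it to see all the weights.

\begin{corollary}
\label{cor:sample}
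For every $B\ge n$ and every class $\cC$ of at most $2^B$ constraints, there are a matroid and a distribution of i.i.d.\ $\{0,1\}$ weights with the following property. The expected optimum is $\Omega(\sqrt{n/\log B})$ times the expected weight selected by any algorithm that samples and then restricts to $\cC$.
\end{corollary}

The second consequence concerns data structures. A \emph{$B$-bit solution sketch} with factor $\alpha$ consists of an encoder and a decoder. The encoder maps each matroid on $E$ to a string of $B$ bits. Given only this string and weights $w$, the decoder must return an independent set whose weight is at least $1/\alpha$ times the optimum.

\begin{corollary}
\label{cor:sketch}
There is an $O(n\log n)$-bit solution sketch with factor $3\sqrt n$. For $B\ge n$, every $B$-bit solution sketch has factor $\Omega(\sqrt{n/\log B})$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}.

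\subsection{Lower Bounds for Representable Matroids}
\label{sec:linear}

The matroids of Example~\ref{ex:planted} are random and need not be representable. We now show that the partition property also fails by a polynomial factor for explicit representable matroids. The construction uses a familiar property of polynomial codes: a low-degree polynomial on the plane has low degree on every line.

\begin{example}[Explicit hard instance]
\label{ex:plane}
Let $d\ge2$ be a power of two, $q=d^2$ and $E=\F_q^2$, so that $n=d^4$. Associate with each point $(x,y)$ the vector
\[
\phi(x,y)=(x^iy^j)_{0\le i,j<d}\in\F_q^{d^2}.
\]
Let $M_q$ be the matroid of linear independence of these vectors over $\F_q$. Let $M_2$ be the binary matroid of their linear independence over the subfield $\F_2$.
\end{example}

\begin{theorem}
\label{thm:linear}
In Example~\ref{ex:plane}, $\PoR(\Part,M_q)\ge n^{1/4}/4$ and $\PoR(\Part,M_2)\ge n^{1/4}/(2\log n)$.
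\end{theorem}

\begin{proof}
\emph{Grids are independent.} Let $U,V\subseteq\F_q$ have $d$ elements each. The vectors of $U\times V$ form the Kronecker product of two invertible Vandermonde matrices. They are therefore independent over $\F_q$, and hence also over $\F_2$.

\emph{Lines have small rank.} Parametrize an affine line by $t\in\F_q$. Along the line, every coordinate of $\phi$ is a polynomial in $t$ of degree at most $2d-2$. So the vectors of the line lie in an $\F_q$-subspace of dimension at most $2d-1$. The line thus has rank at most $R$, where $R=2d$ for $M_q$ and $R=2d\log q=d\log n$ for $M_2$.

Let $P_1,\dots,P_m$ be the parts of a feasible partition constraint $\cF$. Every line meets at most $R$ parts, because choosing one point of the line from each part that it meets gives an independent set. Let $L$ be uniform among the $q^2+q$ affine lines. A given point lies on $L$ with probability $1/q$, and two given points both lie on $L$ with probability less than $1/q^2$. Apply inclusion--exclusion to $s=\min\{|P_i|,q\}$ points of $P_i$. This gives
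\[
\Pr[L\cap P_i\ne\emptyset]\ge\frac sq-\frac{s^2}{2q^2}\ge\frac{s}{2q}.
\]
Summing over the parts, we obtain
\begin{equation}
\sum_{i=1}^m\min\Bigl\{1,\frac{|P_i|}{q}\Bigr\}\le2R.
\label{eq:lines}
\end{equation}

Now let $S=U\times V$, where $U$ and $V$ are independent uniform $d$-element subsets of $\F_q$. The optimum for the weights $\one_S$ is always $d^2$. Each point lies in $S$ with probability $d^2/q^2=1/q$. Since $\OPT(\cF,\one_S)$ is the number of parts that meet $S$, its expectation is at most the left-hand side of~\eqref{eq:lines}. This holds for every feasible $\cF$. Averaging as in Lemma~\ref{lem:tradeoff} shows that the price is at least $d^2/(2R)$, which gives both bounds.
\end{proof}

\section{Discussion and Open Problems}

Theorems~\ref{thm:upper} and~\ref{thm:main} determine the exponent of $n$ for general matroids. They leave open a logarithmic factor, and they do not determine the exponent for representable matroids.

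\paragraph{The logarithmic factor.}
For partition constraints, the worst-case price lies between $\Omega(\sqrt{n/\log n})$ and $O(\sqrt n)$. The loss in the lower bound comes from the union bounds in Lemma~\ref{lem:plant}, which require planted sets of logarithmic size when $K$ is a constant. Can planted sets of constant size be arranged on $O(r^2)$ elements, or does every matroid have the $O(\sqrt{n/\log n})$-partition property?

\paragraph{Representable matroids.}
Theorem~\ref{thm:linear} places the exponent for binary matroids between $1/4$ and $1/2$. An argument that uses only the size of the class cannot close this gap, since the representable matroids are themselves a class of size $2^{\mathrm{poly}(n)}$. What is the correct exponent?

\paragraph{Exact feasibility.}
Our lower bounds use the requirement that every set allowed by the constraint be independent. By property~(2) of Lemma~\ref{lem:matroid}, every set of at most $r$ elements in $M_\cH$ has an independent subset of at least half its size. So an algorithm that can consult the matroid while it selects is not subject to these bounds. The bounds apply to reductions that give up access to the matroid once the simpler constraint has been chosen.

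\appendix

\section{Details for Section~\ref{sec:lower}}

\subsection{Proof of Theorem~\ref{thm:rank}}
\label{app:rank}

\begin{proof}
Set $B=n^a$, $K=r^{\epsilon/2}$ and $g=\lceil(12a+8)/\epsilon\rceil$. Since $r\ge2$, we have $2r\le n\le r^3$ and
\[
K^g\ge r^{6a+4}\ge16r^{6a}\ge16B^2.
\]
Also $K^2r^2/n\le1$, and
\[
2g+44\le\frac{24a+16}{\epsilon}+46\le\frac{86a}{\epsilon}.
\]
If $g\le r$, Lemma~\ref{lem:tradeoff} gives a matroid of rank $r$ whose price is at least $r/(2g+44)\ge\epsilon r/(86a)$. If $g>r$, the claimed bound is less than one, and the uniform matroid of rank $r$ satisfies it.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:sample} and~\ref{cor:sketch}}
\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
Take $K$, $g$ and $r$ from the proof of Theorem~\ref{thm:main}. If $r<g$, then $n/\log B=O(1)$ and the claim is trivial. Otherwise, use the matroid $M_\cH$ and the weights $\one_S$ of Lemma~\ref{lem:tradeoff}.

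Condition on the algorithm's internal randomness and on the weights it has inspected. This fixes the inspected set $J$ and the constraint $\cF$. The conditioning event depends only on that randomness and on $S\cap J$. So the elements of $E\setminus J$ still belong to $S$ independently with probability $2r/n$. Let $S'$ be obtained from $S\setminus J$ by adding a fresh sample of $J$ at the same rate. Under the conditioning, $S'$ has the original distribution of $S$.

The algorithm selects weight at most $\OPT(\cF,\one_{S\setminus J})\le\OPT(\cF,\one_{S'})$. By~\eqref{eq:gap}, the conditional expectation of this quantity is at most $g+22K^2r^2/n\le2g$. The expected optimum is at least $r/2$. The ratio is therefore at least $r/(4g)=\Omega(\sqrt{n/\log B})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sketch}]
For the upper bound, apply Lemma~\ref{lem:upper} with $t=1$. The encoder records the set of loops and the disjoint sets $I_1,\dots,I_k$, which takes $O(n\log n)$ bits. The decoder returns the heaviest set among $I_1,\dots,I_k$ and the independent singletons. Its weight is at least the expectation in Lemma~\ref{lem:upper}.

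For the lower bound, fix a $B$-bit solution sketch with factor $\alpha$. For each string $z$ produced by the encoder, let $\cF_z$ consist of all subsets of the sets that the decoder returns on $z$, as $w$ varies. The class $\cC$ of these constraints has at most $2^B$ members. If $z$ encodes $M=(E,\cI)$, then $\cF_z$ is feasible for $M$, and $\OPT(\cF_z,w)\ge\OPT(\cI,w)/\alpha$ for all $w$. Hence $\PoR(\cC,M)\le\alpha$ for every matroid $M$ on $E$. Theorem~\ref{thm:main} now gives $\alpha\ge\frac1{212}\sqrt{n/\log B}$.
\end{proof}

\end{document}
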